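\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{remark}{\noindent{\bf Remark.}}{\medskip}

\def\Ex{{\bf E}}
\def\Cb{\overline{C}_{2k}}

\title{\bf Almost all graphs have circular chromatic number equal to their chromatic number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every constant $0<p<1$, the circular chromatic number of
$G(n,p)$ almost surely equals its chromatic number. The same holds for
$G(n,d/n)$ and for the random $d$-regular graph, for all $d$ outside a set
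of density zero. For $G(n,d/n)$ some exceptions are unavoidable: we prove
the conjecture of Frieze and Pegden that the circular chromatic numbers of
these graphs are dense in $[2,\infty)$.
\end{abstract}

\noindent{\sc Keywords:} circular chromatic number, homomorphism, random
graph, random regular graph.

\section{Introduction}

A {\sf homomorphism} from a graph $G$ to a graph $H$ is a map
$V(G)\to V(H)$ that sends edges to edges. For a real number $r\ge2$, a
{\sf circular $r$-coloring} of $G$ places the vertices on the circle
$\mathbb{R}/r\mathbb{Z}$ so that adjacent vertices are at distance at least
$1$. The least $r\ge 2$ for which this can be done is the {\sf circular
chromatic number} $\chi_c(G)$. If $G$ has an edge, then
$\chi(G)-1<\chi_c(G)\le\chi(G)$. For integers $i\ge2j>0$, we have
$\chi_c(G)\le i/j$ exactly when $G$ has a homomorphism to $K_{i/j}$, the
graph on $\mathbb{Z}_i$ in which two elements are adjacent if their cyclic
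distance is at least $j$ (see~\cite{zhusurvey}).

Vince~\cite{vince}, who introduced this parameter, asked what determines
whether $\chi_c(G)=\chi(G)$. Guichard~\cite{guichard} showed that deciding
the equality is NP-hard. Several sufficient conditions are
known~\cite{steffenzhu,zhuequal,fan}. For example, Fan~\cite{fan} proved
that equality holds when the complement of $G$ is not Hamiltonian. The
complement of a typical graph is Hamiltonian, however, and as far as we
know the typical case of Vince's question has not been settled.

\begin{question}
\label{typical}
Do almost all graphs $G$ satisfy $\chi_c(G)=\chi(G)$?
\end{question}

Earlier work on random graphs concerns values of $\chi_c$ between $2$ and
$3$. Hatami~\cite{hatami} proved that a random cubic graph almost surely
has $\chi_c>7/3$. Frieze and Pegden~\cite{friezepegden} studied
homomorphisms from $G(n,c/n)$ to odd cycles and made three conjectures. The
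first was proved by Gishboliner, Krivelevich and Kronenberg~\cite{gkk}. The
last is the following, which Frieze and Pegden verified for $r_1=2$.

\begin{conjecture}[\cite{friezepegden}]
\label{dense}
For all real numbers $2\le r_1<r_2$ there is a constant $c$ such that
$\Pr[r_1<\chi_c(G(n,c/n))<r_2]$ does not tend to $0$.
\end{conjecture}

For large degrees we know of no earlier estimate that locates $\chi_c$
within the interval $(\chi-1,\chi]$. In this note we answer
Question~\ref{typical} affirmatively, in $G(n,p)$ for every constant
$0<p<1$. We also determine the circular chromatic numbers of $G(n,d/n)$ and
of the random $d$-regular graph for a set of degrees $d$ of density one,
and we prove Conjecture~\ref{dense}.

The idea behind the first two results is taken from~\cite{hatami}. There
the expected number of homomorphisms is too large to be of use. So the
vertices that are not tight are moved, one at a time, until the
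homomorphism has a restricted form, and the first moment method is applied
to that form only. We make moves of the same kind, but we stop them at the
moment when the homomorphism is about to fill every color class.

As usual, $G(n,p)$ is the graph on $n$ labeled vertices in which each pair
is an edge with probability $p$, independently. By $G_{n,d}$ we denote a
uniformly random $d$-regular graph on $n$ labeled vertices, where $dn$ is
even. An event holds {\sf a.s.} (almost surely) when its probability tends
to $1$ as $n\to\infty$.

Section~2 contains the lemma on homomorphisms and the answer to
Question~\ref{typical}. In Section~3 we turn to sparse random graphs, prove
Conjecture~\ref{dense}, and list what remains open.

\section{Main result}

For $k\ge3$, let $\Cb=K_{2k/2}$ be the complement of the cycle on
$\mathbb{Z}_{2k}$. Thus $h:V(G)\to\mathbb{Z}_{2k}$ is a homomorphism to
$\Cb$ exactly when $h^{-1}(i)\cup h^{-1}(i+1)$ is independent for every
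$i$. The sets $h^{-1}(i)$ are the {\sf classes} of $h$, and a class is even
or odd according to the parity of $i$. A vertex $v$ is {\sf tight} if it
has a neighbor $u$ with $h(u)=h(v)+2$. If $v$ is not tight, then increasing
$h(v)$ by $1$ gives another homomorphism. For an integer $m\ge1$, we call
$h$ {\sf $m$-full} if $|h^{-1}(0)|=m-1$ and $|h^{-1}(i)|\ge m$ for every
$i\ne0$.

The first half of the next proof is a form of Guichard's
criterion~\cite{guichard} for $\chi_c(G)<k$.

\begin{lemma}
\label{full}
Let $k\ge3$ and $m\ge1$ be integers, and let $G$ be a graph with
$\chi_c(G)<k$. Suppose that $G-W$ is not $(k-1)$-colorable for any set $W$
of at most $2m-2$ vertices. Then $G$ has an $m$-full homomorphism to $\Cb$.
\end{lemma}
\begin{proof}
Rescaling an optimal circular coloring gives a map $f:V(G)\to[0,k)$ under
which adjacent vertices are at distance more than $1$ in
$\mathbb{R}/k\mathbb{Z}$. List the vertices as $v_1,\ldots,v_n$ so that the
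fractional parts $\{f(v_j)\}$ are nonincreasing. For $0\le t\le n$, define
$$h_t(v_j)=\begin{cases}2\lfloor f(v_j)\rfloor+1&\mbox{if } j\le t,\\
2\lfloor f(v_j)\rfloor&\mbox{if } j>t.\end{cases}$$
Adjacent vertices have different values of $\lfloor f\rfloor$, so $h_0$ is
a homomorphism to $\Cb$. Suppose that $h_t$ is a homomorphism, $t<n$, and
$v=v_{t+1}$ has a neighbor $u$ with $h_t(u)=h_t(v)+2$. Then $h_t(u)$ is
even, so $u$ comes after $v$ in the list. Hence $f(u)-f(v)$ is congruent
modulo $k$ to $1+\{f(u)\}-\{f(v)\}\in(0,1]$, a contradiction. So $v$ is not
tight, and by induction every $h_t$ is a homomorphism.

Call a class small if it has fewer than $m$ vertices. No $h_t$ has both a
small even class and a small odd class. Indeed, removing one even and one
odd element from $\mathbb{Z}_{2k}$ leaves two arcs, each with an even
number of elements, and these split into $k-1$ pairs of consecutive
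elements. So deleting the two small classes would leave a
$(k-1)$-colorable graph.

The odd classes of $h_0$ and the even classes of $h_n$ are empty. Hence
there is a largest $t$ for which $h_t$ has a small odd class, and $t<n$.
This $h_t$ has no small even class. Moreover, adding the single vertex
$v_{t+1}$ to one of its odd classes leaves no small odd class. So $h_t$ has
exactly one small class, and that class has $m-1$ vertices. A rotation of
$\mathbb{Z}_{2k}$ makes $h_t$ an $m$-full homomorphism.
\end{proof}

Every $k$-coloring gives a homomorphism to $\Cb$, so counting all
homomorphisms cannot separate $\chi_c$ from $\chi$. A $1$-full
homomorphism forces roughly $n$ more pairs to be non-edges than a coloring
does. We show that $G(n,p)$ cannot afford these pairs when $k$ is as small
as its chromatic number. For this we need the following upper bound.

\begin{known}[Heckel {\cite[Corollary 2]{heckel}}]
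\label{heckel}
Let $0<p<1$ be constant, $b=1/(1-p)$, and
$\gamma=2\log_bn-2\log_b\log_bn-2\log_b2$. Then a.s.
$$\frac{n}{\chi(G(n,p))}\ge\gamma-1+\min\left(1,\frac{2}{\ln b}\right)-o(1).$$
\end{known}

\begin{theorem}
\label{main}
For every constant $0<p<1$, a.s. $\chi_c(G(n,p))=\chi(G(n,p))$.
\end{theorem}
\begin{proof}
Write $G=G(n,p)$ and $q=1-p=1/b$. Put $\delta=\min(1/2,1/\ln b)$ and
$k_1=n/(\gamma-1+\delta)$. Let $A$ be the event that $3\le\chi(G)\le k_1$
and that $G$ has no independent set with more than $\sqrt n$ vertices, and
let $I_A$ be its indicator. Independent sets in $G$ a.s. have size
$O(\ln n)$, so by Theorem~\ref{heckel}, $A$ holds a.s.

Let $X_k$ be the number of $1$-full homomorphisms from $G$ to $\Cb$. If $A$
holds and $\chi_c(G)<\chi(G)=k$, then Lemma~\ref{full} with $m=1$ gives
$X_k\ge1$. So it is enough to prove
\begin{equation}
\label{goal}
\sum_{3\le k\le k_1}\Ex[X_kI_A]=o(1).
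\end{equation}

Fix $3\le k\le k_1$ and put $s=n/k$, so that $s\ge\gamma-1+\delta$.
Consider the maps $h:V(G)\to\mathbb{Z}_{2k}$ with given class sizes $n_i$,
where $n_0=0$ and $n_i\ge1$ for $i\ne0$. Put $y_i=n_i+n_{i+1}$. The $2k$
numbers $y_i$ are positive and have average $s$. Because of $I_A$, we may
assume that $y_i\le\sqrt n$ for every $i$.

Such a map is a homomorphism exactly when $F$ specified pairs are
non-edges, where
$$F=\sum_i\binom{n_i}{2}+\sum_in_in_{i+1}
=\frac12\sum_i\left(\binom{y_i}{2}+n_in_{i+1}\right).$$
Also $\prod_in_i!^2=\prod_in_i!\,n_{i+1}!=\prod_iy_i!/\binom{y_i}{n_i}$.
Hence the expected number of homomorphisms with these class sizes is
\begin{equation}
\label{profile}
\frac{n!}{\prod_in_i!}\,q^F=n!\prod_i\left(\frac{q^{\binom{y_i}{2}}}{y_i!}\right)^{1/2}
\prod_i\left(\binom{y_i}{n_i}q^{n_in_{i+1}}\right)^{1/2}.
\end{equation}

We have $y!\ge(y/e)^y$, and the functions $y(y-1)/2$ and $y\ln y$ are
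convex. So Jensen's inequality gives
\begin{equation}
\label{first}
\prod_i\left(\frac{q^{\binom{y_i}{2}}}{y_i!}\right)^{1/2}\le
q^{n(s-1)/2}\left(\frac es\right)^n.
\end{equation}

For the second product in~(\ref{profile}), we claim that there is a
constant $C=C(p)\ge1$ such that
\begin{equation}
\label{split}
\binom yxq^{x(y-x)}\le Cyq^y\qquad(1\le x\le y-1).
\end{equation}
By symmetry we may take $x\le y/2$. Since $\binom yx\le y^x$ and
$x(y-x)=(y-1)+(x-1)(y-x-1)$, the left side is at most
$yq^{y-1}(yq^{y/2-1})^{x-1}$. For all but finitely many $y$ we have
$yq^{y/2-1}\le1$, and~(\ref{split}) follows.

Inequality~(\ref{split}) applies to every index except $i=0$ and $i=2k-1$.
For these two indices,
$\binom{y_i}{n_i}q^{n_in_{i+1}}=1\le Cy_iq^{y_i}b^{\sqrt n}$. Using
$\sum_iy_i=2n$ and $\prod_iy_i\le s^{2k}$, we obtain
\begin{equation}
\label{second}
\prod_i\left(\binom{y_i}{n_i}q^{n_in_{i+1}}\right)^{1/2}\le(Cs)^kq^nb^{\sqrt n}.
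\end{equation}

For large $n$, the number of choices of the class sizes is at most
$\binom{n-1}{2k-2}\le\binom{n}{2k}\le(es/2)^{2k}$. Since
$s\ge\gamma-1\to\infty$, both this number and $(Cs)^k$ are $e^{o(n)}$,
uniformly in $k$. Finally, $n!\,(e/s)^n\le en\,k^n$. So
(\ref{profile}), (\ref{first}) and~(\ref{second}) give
$$\Ex[X_kI_A]\le\left(k\,q^{(s+1)/2}\right)^ne^{o(n)}.$$
Now $b^{\gamma/2}=n/(2\log_bn)$, so $k\le k_1=(1+o(1))b^{\gamma/2}$, while
$s+1\ge\gamma+\delta$. Therefore $\Ex[X_kI_A]\le b^{-\delta n/2+o(n)}$
uniformly in $k$, which proves~(\ref{goal}).
\end{proof}

\begin{remark}
The count above excludes $1$-full homomorphisms only when $n/k$ exceeds
$\gamma-1$ by a positive constant. The earlier bound
$n/\chi\ge\gamma-1-o(1)$ of Fountoulakis, Kang and McDiarmid~\cite{fkm}
just fails to give this, which is why Theorem~\ref{heckel} is needed.
\end{remark}

The case $p=1/2$ answers Question~\ref{typical}.

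\begin{corollary}
The proportion of graphs $G$ on $n$ labeled vertices that satisfy
$\chi_c(G)=\chi(G)$ tends to $1$ as $n\to\infty$.
\end{corollary}

\section{Applications to sparse random graphs}

Let $d$ be a constant. The usual first moment argument shows that if
$d>(2k-3)\ln(k-1)$, then $G(n,d/n)$ and $G_{n,d}$ are a.s. not
$(k-1)$-colorable, that is, $\chi_c>k-1$. Using Lemma~\ref{full} with $m$
linear in $n$, we show that a slightly larger degree rules out every value
below $k$. Below, $G_d$ denotes either $G_{n,d}$, or $G(n,d/n)$ conditioned
on the a.s. event that it has at least $dn/2-n^{2/3}$ edges. We first
record a standard estimate (compare~\cite{ceh}).

\begin{lemma}
\label{avoid}
Fix $d>0$ and $t\ge1$. Let $V_1,\ldots,V_t$ be a partition of the vertices
with $|V_i|=x_in$, let ${\cal F}\subseteq\{1,\ldots,t\}^2$ be symmetric,
and put $Q=\sum_{(i,j)\in{\cal F}}x_ix_j$. The probability that $G_d$ has
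no edge from $V_i$ to $V_j$ for any $(i,j)\in{\cal F}$ is at most
$(1-Q+1/n)^{dn/2}e^{o(n)}$, uniformly over the partition.
\end{lemma}
\begin{proof}
The forbidden pairs form at least a fraction $Q-1/n$ of all pairs of
distinct vertices. So in $G(n,d/n)$, conditioned on any number
$M\ge dn/2-n^{2/3}$ of edges, the probability is at most
$(1-Q+1/n)^{dn/2-n^{2/3}}$. This suffices, because $1-Q+1/n\ge1/n$.

For $G_{n,d}$, take $d$ copies of each vertex, order the $dn$ copies at
random, and join the first to the second, the third to the fourth, and so
on. The resulting multigraph is simple with probability bounded away from
$0$, and it is then distributed as $G_{n,d}$ (see~\cite{wormald}). Record
for each copy the index of its part. This sequence is distributed as $dn$
independent samples from $(x_1,\ldots,x_t)$, conditioned on each $i$
occurring exactly $dx_in$ times. That is the most likely of at most
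$(dn+1)^t$ vectors of counts, so it has probability at least $(dn+1)^{-t}$.
Without the conditioning, the $dn/2$ pairs all avoid ${\cal F}$ with
probability $(1-Q)^{dn/2}$.
\end{proof}

\begin{theorem}
\label{sparse}
Let $k$ be a sufficiently large integer, and let $d$ be a constant with
$$d\ge(2k-3)\ln(k-1)+\frac{120\ln k}{k}.$$
Then a.s. $\chi_c(G(n,d/n))\ge k$. If $d$ is an integer, then a.s.
$\chi_c(G_{n,d})\ge k$.
\end{theorem}
\begin{proof}
Put $w=13/k^2$ and $m=\lceil6n/k^2\rceil+1$, so that $2m-2\le wn$ for large
$n$. By Lemma~\ref{full}, it is enough to show that the following hold a.s.
\begin{itemize}
\item[(i)] There is no set $W$ with $|W|\le wn$ such that $G_d-W$ is
$(k-1)$-colorable.
\item[(ii)] There is no homomorphism from $G_d$ to $\Cb$ in which every
class has at least $6n/k^2$ vertices.
\end{itemize}

For (i), the number of ways to choose $W$ and to divide the other vertices
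into $k-1$ parts is at most $(e/w)^{wn}(k-1)^n\le k^{2wn}(k-1)^n$. We apply
Lemma~\ref{avoid}, forbidding the edges inside these $k-1$ parts. Then
$Q\ge(1-w)^2/(k-1)\ge(1-2w)/(k-1)$, and so
$$\ln(1-Q)\le\ln\frac{k-2}{k-1}+\ln\left(1+\frac{2w}{k-2}\right)
\le-\frac{2}{2k-3}+\frac{2w}{k-2}.$$
Thus (i) fails with probability at most $e^{\Psi n+o(n)}$, where
$$\Psi=\ln(k-1)+2w\ln k-d\left(\frac{1}{2k-3}-\frac{w}{k-2}\right).$$
This expression decreases in $d$. At the smallest allowed value of $d$ it
equals
$$2w\ln k+\frac{dw}{k-2}-\frac{120\ln k}{k(2k-3)}
=(26+26-60+o_k(1))\frac{\ln k}{k^2},$$
where $o_k(1)$ tends to $0$ as $k\to\infty$. So $\Psi<0$, and (i) holds a.s.

For (ii), put $\lambda=(1-2/k)\ln k$. For large $k$ we have
$d\ge(2k-4)\ln k=2k\lambda$. There are at most $n^{2k}$ choices for the
class sizes $x_in$, $i\in\mathbb{Z}_{2k}$, and each choice corresponds to
at most $\exp(-n\sum_ix_i\ln x_i)$ maps. By Lemma~\ref{avoid}, the expected
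number of homomorphisms with given class sizes is at most
$e^{\Phi n+o(n)}$, where
$$\Phi=-\sum_ix_i\ln x_i-k\lambda\left(\sum_ix_i^2+2\sum_ix_ix_{i+1}\right).$$
Put $z_i=kx_i$, so that $\sum_iz_i=k$ and $z_i\ge6/k$. Define the symmetric
functions
$$g(x,y)=-x\ln x-y\ln y+x+y-1,\qquad E(x,y)=(x+y-1)^2+2xy.$$
Summing over the $2k$ indices gives
$$\sum_ig(z_i,z_{i+1})=-2\sum_iz_i\ln z_i,\qquad
\sum_iE(z_i,z_{i+1})=2\sum_iz_i^2+4\sum_iz_iz_{i+1}-2k.$$
Since $k(\ln k-\lambda)=2\ln k$, it follows that
\begin{equation}
\label{phi}
k\Phi=2\ln k+\frac12\sum_i\big(g(z_i,z_{i+1})-\lambda E(z_i,z_{i+1})\big).
\end{equation}

We claim that for large $k$ and all $x\ge y\ge6/k$,
\begin{equation}
\label{bond}
g(x,y)-\lambda E(x,y)\le-\frac{2.4\ln k}{k}.
\end{equation}
Since $-x\ln x+x-1\le0$, we have
$g(x,y)\le y(1-\ln y)\le\min(1,y\ln k)$. If $y\le1/6$, then
$$E(x,y)=(x+2y-1)^2+2y-3y^2\ge\frac{3y}{2}.$$
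So for $k\ge30$ the left side of~(\ref{bond}) is at most
$y(\ln k-1.5\lambda)\le-0.4\,y\ln k$, which is enough. If $y>1/6$, then
$E(x,y)\ge2xy\ge1/18$. The left side is then at most $1-\lambda/18$, which
is enough for large $k$.

By (\ref{phi}) and~(\ref{bond}), $k\Phi\le-0.4\ln k$ for every choice of
the class sizes. So (ii) holds a.s.
\end{proof}

The matching upper bound is known.

\begin{known}[Coja-Oghlan and Vilenchik~\cite{cv}; Coja-Oghlan, Efthymiou
and Hetterich~\cite{ceh}]
There is a sequence $\epsilon_k\to0$ such that for every constant
$d\le(2k-1)\ln k-2\ln2-\epsilon_k$, the graph $G(n,d/n)$ is a.s.
$k$-colorable, and so is $G_{n,d}$ when $d$ is an integer.
\end{known}

\begin{corollary}
\label{plateau}
Let $k$ be sufficiently large, and let $d$ be a constant with
$$(2k-3)\ln(k-1)+\frac{120\ln k}{k}\le d\le(2k-1)\ln k-1.39.$$
Then a.s. $\chi_c=\chi=k$ for $G(n,d/n)$, and also for $G_{n,d}$ when $d$
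is an integer.
\end{corollary}

For large $k$ these intervals have length about $2\ln k$, and the gaps
between them are shorter than $1.4$. So they cover a set of density one,
both of the positive reals and of the positive integers.

We next show that the non-integer values do appear in $G(n,c/n)$, although
Corollary~\ref{plateau} confines the large ones to the gaps. The following
lemma says that a small increase in the degree need not increase $\chi_c$
by much. Its proof does not use Lemma~\ref{full}. Frieze and
Pegden~\cite{friezepegden} handled the case $r_1=2$ by repairing a
$2$-coloring near the offending edges. We repair an arbitrary circular
coloring by the shortest path method of Minty~\cite{minty} and of Goddyn,
Tarsi and Zhang~\cite{gtz}.

\begin{lemma}
\label{sprinkle}
For all $2\le r_1<r_2$ and $D>0$ there is $0<\epsilon<1/2$ such that for
all $0\le c\le D$ and $n\ge2D+1$,
$$\Pr\left[\chi_c\left(G\left(n,\tfrac{c+\epsilon}{n}\right)\right)<r_2\right]\ge
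\frac12\Pr\left[\chi_c\left(G\left(n,\tfrac cn\right)\right)\le r_1\right].$$
\end{lemma}
\begin{proof}
Choose a positive integer $L$ with $1/r_1-1/(2L)>1/r_2$, and define
$\epsilon$ by $(2\epsilon)^{1/(L+1)}(D+1)=1/2$. Let $G=G(n,c/n)$ and
$R=G(n,\epsilon/(n-c))$ be independent. Then $G\cup R$ is distributed as
$G(n,(c+\epsilon)/n)$.

Call a cycle of length $\ell\ge3$ in $G\cup R$ bad if more than
$\ell/(L+1)$ of its edges belong to $R$. Since
$\epsilon/(n-c)\le2\epsilon/n$, the expected number of bad cycles is at
most
$$\sum_{\ell\ge3}\ \sum_{t>\ell/(L+1)}\binom{\ell}{t}(2\epsilon)^tc^{\ell-t}
\le\sum_{\ell\ge3}\left((2\epsilon)^{1/(L+1)}(D+1)\right)^{\ell}=\frac14.$$
The event that there is no bad cycle and the event $\chi_c(G)\le r_1$ are
both decreasing in the edges of $G$ and $R$. By Harris's
inequality~\cite{harris}, they hold together with probability at least
$\frac34\Pr[\chi_c(G)\le r_1]$. It remains to show that together they imply
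$\chi_c(G\cup R)<r_2$.

Take $f:V(G)\to\mathbb{R}/\mathbb{Z}$ under which the ends of each edge of
$G$ are at distance at least $1/r_1$. Replace each edge $uv$ of $G\cup R$
by two opposite arcs. If $uv$ belongs to $R$, give the arcs weights
$\omega(u,v)=-\omega(v,u)\in[-1/2,1/2]$ such that
$$f(v)-f(u)+\omega(u,v)\equiv\tfrac12\pmod1.$$
Otherwise give both arcs the weight $1/(2L)$. Directed cycles of length $2$
have nonnegative weight. A directed cycle of length $\ell\ge3$ has
$t\le\ell/(L+1)$ edges in $R$, so its weight is at least
$(\ell-t)/(2L)-t/2\ge0$.

Let $\phi(v)$ be the least weight of a directed path that ends at $v$, the
trivial path included. As there is no negative cycle,
$\phi(v)-\phi(u)\le\omega(u,v)$ for every arc. Hence
$\phi(v)-\phi(u)=\omega(u,v)$ on the edges of $R$, and
$|\phi(v)-\phi(u)|\le1/(2L)$ on the other edges. Under $f+\phi$, the ends
of an edge of $R$ are at distance $1/2$, and the ends of any other edge are
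at distance at least $1/r_1-1/(2L)$. Both numbers exceed $1/r_2$, so
$\chi_c(G\cup R)<r_2$.
\end{proof}

\begin{theorem}
\label{fp}
Conjecture~\ref{dense} is true.
\end{theorem}
\begin{proof}
Choose $D$ so that $G(n,c/n)$ is a.s. not $\lceil r_1\rceil$-colorable for
$c\ge D$. Take $\epsilon$ from Lemma~\ref{sprinkle}, and let
$J=\lceil D/\epsilon\rceil$. For $0\le j\le J$, put
$$P_j=\Pr[\chi_c(G(n,j\epsilon/n))\le r_1],\qquad
U_j=\Pr[r_1<\chi_c(G(n,j\epsilon/n))<r_2].$$
Then $P_0=1$, and Lemma~\ref{sprinkle} gives $P_{j+1}+U_{j+1}\ge P_j/2$ for
$j<J$. By induction,
$$P_J+U_1+\cdots+U_J\ge2^{-J}.$$
Here $J$ does not depend on $n$, and $P_J\to0$. So for some $1\le j\le J$,
$U_j$ does not tend to $0$, and $c=j\epsilon$ is the required constant.
\end{proof}

Above $3$, the probability can be raised to $1-o(1)$ if the degree is
allowed to depend on $n$. We use the following sharp threshold theorem.

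\begin{known}[Hatami and Molloy~\cite{hatamimolloy}]
\label{sharp}
Let $H$ be a connected loopless graph that contains a triangle. There is a
sequence $t_n$ such that for every fixed $0<\eta<1$, $G(n,(1-\eta)t_n/n)$
a.s. has a homomorphism to $H$, and $G(n,(1+\eta)t_n/n)$ a.s. has none.
\end{known}

\begin{corollary}
For all $3\le r_1<r_2$ there is a bounded sequence $c_n$ such that a.s.
$r_1<\chi_c(G(n,c_n/n))<r_2$.
\end{corollary}
\begin{proof}
Choose rationals $r_1<\rho<\rho'<r_2$. Let $t_n$ and $t_n'$ be the
sequences that Theorem~\ref{sharp} gives for $K_\rho$ and $K_{\rho'}$. The
graph $G(n,c/n)$ is a.s. $3$-colorable for $c<1$, and a.s. not
$\lceil r_2\rceil$-colorable for large $c$. So for large $n$ both sequences
lie in $[1/2,D]$, for some constant $D$. Take $\epsilon$ from
Lemma~\ref{sprinkle} for $\rho$, $\rho'$ and $D$. With $c=t_n-\epsilon/2$,
that lemma gives
$$\Pr[\chi_c(G(n,(t_n+\epsilon/2)/n))<\rho']\ge1/2-o(1).$$
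Hence $t_n'\ge t_n+\epsilon/3$ for large $n$. For $c_n=t_n+\epsilon/6$ we
then a.s. have $\rho<\chi_c(G(n,c_n/n))\le\rho'$.
\end{proof}

Our results do not cover the densities between constant degree and constant
edge probability. The proof of Theorem~\ref{main} needs $n/\chi$ up to a
small additive error, and we do not have such an estimate there.

\begin{question}
Let $0<\alpha<1$ be constant. Is it true that a.s.
$\chi_c(G(n,n^{-\alpha}))=\chi(G(n,n^{-\alpha}))$?
\end{question}

Corollary~\ref{plateau} applies only to large $k$, and we do not know what
happens for $k=3$.

\begin{question}
Is there, for every integer $k\ge3$, an interval of constants $d$ for which
a.s. $\chi_c(G(n,d/n))=k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ceh} A.~Coja-Oghlan, C.~Efthymiou and S.~Hetterich, On the
chromatic number of random regular graphs, {\em J. Combin. Theory Ser. B}
116 (2016), 367--439.

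\bibitem{cv} A.~Coja-Oghlan and D.~Vilenchik, Chasing the $k$-colorability
threshold, arXiv:1304.1063; extended abstract in {\em Proc. 54th FOCS},
2013.

\bibitem{fan} G.~Fan, Circular chromatic number and Mycielski graphs,
{\em Combinatorica} 24 (2004), 127--135.

\bibitem{fkm} N.~Fountoulakis, R.~J. Kang and C.~McDiarmid, The
$t$-stability number of a random graph, {\em Electron. J. Combin.} 17
(2010), R59.

\bibitem{friezepegden} A.~Frieze and W.~Pegden, Between 2- and
3-colorability, {\em Electron. J. Combin.} 22 (2015), P1.34.

\bibitem{gkk} L.~Gishboliner, M.~Krivelevich and G.~Kronenberg, On MAXCUT
in strictly supercritical random graphs, and coloring of random graphs and
random tournaments, {\em Random Structures Algorithms} 52 (2018), 545--559.

\bibitem{gtz} L.~A. Goddyn, M.~Tarsi and C.-Q. Zhang, On $(k,d)$-colorings
and fractional nowhere-zero flows, {\em J. Graph Theory} 28 (1998),
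155--161.

\bibitem{guichard} D.~R. Guichard, Acyclic graph coloring and the
complexity of the star chromatic number, {\em J. Graph Theory} 17 (1993),
129--134.

\bibitem{harris} T.~E. Harris, A lower bound for the critical probability
in a certain percolation process, {\em Proc. Cambridge Philos. Soc.} 56
(1960), 13--20.

\bibitem{hatami} H.~Hatami, Random cubic graphs are not homomorphic to the
cycle of size 7, {\em J. Combin. Theory Ser. B} 93 (2005), 319--325.

\bibitem{hatamimolloy} H.~Hatami and M.~Molloy, Sharp thresholds for
constraint satisfaction problems and homomorphisms, {\em Random Structures
Algorithms} 33 (2008), 310--332.

\bibitem{heckel} A.~Heckel, The chromatic number of dense random graphs,
{\em Random Structures Algorithms} 53 (2018), 140--182; numbering as in
arXiv:1603.04836.

\bibitem{minty} G.~J. Minty, A theorem on $n$-coloring the points of a
linear graph, {\em Amer. Math. Monthly} 69 (1962), 623--624.

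\bibitem{steffenzhu} E.~Steffen and X.~Zhu, Star chromatic numbers of
graphs, {\em Combinatorica} 16 (1996), 439--448.

\bibitem{vince} A.~Vince, Star chromatic number, {\em J. Graph Theory} 12
(1988), 551--559.

\bibitem{wormald} N.~C. Wormald, Models of random regular graphs, in
{\em Surveys in Combinatorics, 1999}, Cambridge University Press, 1999,
239--298.

\bibitem{zhuequal} X.~Zhu, Graphs whose circular chromatic number equals
the chromatic number, {\em Combinatorica} 19 (1999), 139--149.

\bibitem{zhusurvey} X.~Zhu, Circular chromatic number: a survey,
{\em Discrete Math.} 229 (2001), 371--410.

\end{thebibliography}

\end{document}
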